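\documentclass[11pt]{amsart}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\crit}{2^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\he}{h_\eps}
\newcommand{\hg}{{\hat g}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}


\title[A short proof of non-isolated blow-up]{A short proof of non-isolated blow-up for smooth perturbations of the Yamabe potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert and V\'etois proved that a small smooth change of the potential in the Yamabe equation can make any number of peaks collapse at one point. We obtain their theorem from a single application of the contraction principle, in which the peaks are frozen and the potential is an unknown. The argument is the same in all dimensions $n\geq 6$ and needs no assumption on the Weyl tensor.
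\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq3$, with scalar curvature $R_g$ and Laplacian $\Delta_g:=-\mathrm{div}_g\nabla$. We set $\crit:=\frac{2n}{n-2}$ and $c_n:=\frac{n-2}{4(n-1)}$. This note concerns families of smooth solutions to
\begin{equation}\label{eq:main}
\Delta_g\ue+\he\ue=\ue^{\crit-1},\quad \ue>0\quad\hbox{in }M,
\end{equation}
where the smooth potentials $\he$ approach the Yamabe potential $c_nR_g$ as $\eps\to0$. The peak of center $\xi\in M$ and scale $\delta>0$ is the function
$$U_{\delta,\xi}:=\bigg(\frac{\sqrt{n(n-2)}\,\delta}{\delta^2+d_g(\cdot,\xi)^2}\bigg)^{\frac{n-2}{2}}.$$
By Struwe \cite{struwe}, peaks account for all loss of compactness at bounded energy. The family $(\ue)_\eps$ \emph{develops $k$ peaks at $\xi_0\in M$} if
\begin{equation}\label{eq:peaks}
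\ue=u_0+\sum_{i=1}^kU_{\mu_{i,\eps},\xi_{i,\eps}}+o(1)\quad\hbox{in }H_1^2(M)
\end{equation}
as $\eps\to0$, with $u_0\in C^\infty(M)$, $\mu_{i,\eps}\to0$ and $\xi_{i,\eps}\to\xi_0$.

\medskip\noindent A point $\xi_0$ is a \emph{blow-up point} if the supremum of $\ue$ over each neighborhood of $\xi_0$ tends to $+\infty$. It is \emph{isolated}, in the sense of Schoen \cite{schoen}, if in addition there are local maximum points $\xi_\eps\to\xi_0$ of $\ue$ and constants $C,\bar r>0$ such that
\begin{equation}\label{eq:isolated}
d_g(x,\xi_\eps)^{\frac{n-2}{2}}\ue(x)\leq C\quad\hbox{for all }x\in B_{\bar r}(\xi_0)\hbox{ and all }\eps.
\end{equation}
Reducing to isolated points is a basic step in the compactness theory of the Yamabe equation; see Khuri--Marques--Schoen \cite{kms} for $n\leq24$.

\medskip\noindent This step fails once the potential is perturbed. Druet--Hebey \cite{dh} found non-isolated blow-up on the sphere for $C^1$-small perturbations. Robert--V\'etois \cite{rv} obtained it for $C^r$-small perturbations, with $r$ arbitrary, at any point where the Weyl tensor is nonzero, when $n\geq6$ and the Yamabe invariant is positive. Later, Pistoia--Vaira \cite{pv} treated $\he=c_nR_g+\eps$ for $n\geq7$ at nondegenerate nonzero minima of the norm of the Weyl tensor, and Thizy--V\'etois \cite{tv} built clusters for $\he=\eps$ when $n=4,5$. For a single peak, Robert--V\'etois \cite{rv2} showed that no condition on the Weyl tensor is needed. We prove the following statement, which contains Theorem 1.1 of \cite{rv}.

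\begin{theorem}\label{th:main}
Assume that $n\geq6$ and that $(M,g)$ has positive Yamabe invariant. For every $\xi_0\in M$ and every integer $k\geq1$, there are families $(\he)_{\eps>0}$ and $(\ue)_{\eps>0}$ in $C^\infty(M)$ satisfying \eqref{eq:main} and such that, as $\eps\to0$,
\begin{itemize}
\item $\he\to c_nR_g$ in $C^r(M)$ for every integer $r\geq0$,
\item $(\ue)_\eps$ develops $k$ peaks at $\xi_0$, with $u_0=0$, and $\xi_0$ is its only blow-up point,
\item $\xi_0$ is isolated when $k=1$, and is not isolated when $k\geq2$.
\end{itemize}
\end{theorem}

\noindent The proof in \cite{rv} chooses the potential first, and then locates the centers and scales as a critical point of a reduced energy. It rests on the general reduction theorem of Robert--V\'etois \cite{rvproc}, on the fourth order energy expansion of Esposito--Pistoia--V\'etois \cite{epv}, and on estimates for the interaction of the peaks. We go in the opposite direction. We prescribe the centers and the scale, and we solve for a correction of the potential that is affine near each center. Its $k(n+1)$ coefficients compensate the $k(n+1)$ degenerate directions of the linearized equation, so that the linearized problem becomes invertible and no reduced problem is left. As the correction lies in a fixed finite-dimensional space, it is small in every $C^r$. The peaks have disjoint supports, and their centers are moved to $\xi_0$ only at the end, by a diagonal choice. Thus no energy is expanded, no interaction is estimated, and no dependence of the solution on parameters is studied. On the other hand, our $\he$ is not given by a formula, as it is in \cite{rv}.

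\medskip\noindent Besides standard elliptic theory, we use three classical facts, recalled below, which also underlie \cite{rv}: conformal normal coordinates, the nondegeneracy of the Euclidean peak, and Trudinger's regularity theorem. Adapting the potential to the solution is in the spirit of the examples of Druet--Hebey \cite{dh}. Removing a cokernel by inserting parameters in the equation is an old device; compare the modifying terms of Moser \cite{moser} and the substitute kernel of Kapouleas \cite{kapouleas}. A diagonal choice of potentials appears in \cite{rv2}. Step 3 below is the usual linear estimate of the Lyapunov--Schmidt method (see \cite{rey,rvproc}), and the proof of \eqref{eq:pointwise} is the usual rescaling argument of blow-up analysis (see Druet--Hebey--Robert \cite{dhr}). Both are proved here in full.

\section{Proofs}

We assume throughout that $(M,g)$ is as in Theorem \ref{th:main}. We first construct solutions with fixed centers.

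\begin{proposition}\label{prop:fixed}
Let $\xi_1,\dots,\xi_k\in M$ be distinct. For all small $\delta>0$, there exist $h_\delta,u_\delta\in C^\infty(M)$ such that $u_\delta>0$, $\Delta_gu_\delta+h_\delta u_\delta=u_\delta^{\crit-1}$ and, as $\delta\to0$,
$$h_\delta\to c_nR_g\hbox{ in }C^r(M)\hbox{ for all }r,\qquad u_\delta-\sum_{i=1}^kU_{\delta,\xi_i}\to0\hbox{ in }H_1^2(M).$$
\end{proposition}

\begin{proof}
We write $p:=\crit-1\in(1,2]$, and we let $q:=\frac{2n}{n+2}$ be the exponent conjugate to $\crit$. Constants may depend on the points $\xi_i$, but not on $\delta$, which is always taken small.

\medskip\noindent By Lee--Parker \cite[Theorem 5.1]{lp}, for each point of $M$ there is a conformal metric $\hg$ such that, in $\hg$-normal coordinates $x$ at this point,
\begin{equation}\label{eq:cnc}
\hg=\mathrm{Eucl}+O(|x|^2),\qquad\det\hg=1+O(|x|^5),\qquad R_\hg=O(|x|^2).
\end{equation}
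These properties are local and are preserved when $\hg$ is multiplied by a constant. Patching the conformal factors, we get one metric $\hg=\Lambda^{4/(n-2)}g$ that satisfies \eqref{eq:cnc} at every $\xi_i$, with $\Lambda(\xi_i)=1$. We fix disjoint normal coordinate balls $\Omega_i=\{|x|<2\rho\}$ around the $\xi_i$, with $\rho$ small, and a radial function $\chi\in C_c^\infty(\{|x|<2\rho\})$ with $0\leq\chi\leq1$ and $\chi=1$ for $|x|\leq\rho$.

Integrals over $M$ are taken with respect to $\hg$. Since the Yamabe invariant is positive, $L:=\Delta_\hg+c_nR_\hg$ is coercive, and we equip $H:=H_1^2(M)$ with the equivalent norm $\|\phi\|:=\langle L\phi,\phi\rangle^{1/2}$. The dual space $H'$ has norm $\|\cdot\|_*$. Sobolev's inequality gives $\|\phi\|_{\crit}\leq C\|\phi\|$ and $\|f\|_*\leq C\|f\|_q$.

\medskip\noindent On $\rn$ we define
$$U_\delta(x):=\bigg(\frac{\sqrt{n(n-2)}\,\delta}{\delta^2+|x|^2}\bigg)^{\frac{n-2}{2}},\qquad Z^\delta_0:=\delta\,\partial_\delta U_\delta,\qquad Z^\delta_j:=-\delta\,\partial_jU_\delta$$
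for $1\leq j\leq n$. With $\Delta:=\Delta_{\mathrm{Eucl}}$, we have $\Delta U_\delta=U_\delta^p$ and $\Delta Z_j^\delta=pU_\delta^{p-1}Z_j^\delta$ for $0\leq j\leq n$. The nondegeneracy theorem (Rey \cite{rey}, Bianchi--Egnell \cite{be}) states that every solution of $\Delta\psi=pU_1^{p-1}\psi$ with $\psi\in L^{\crit}(\rn)$ and $\nabla\psi\in L^2(\rn)$ is a linear combination of $Z^1_0,\dots,Z^1_n$.

We need two pointwise bounds. By scaling, it is enough to check them for $\delta=1$. The first one is
\begin{equation}\label{eq:symbol}
|f|+|x||\nabla f|+|x|^2|\nabla^2f|\leq CU_\delta\quad\hbox{for }f\in\{U_\delta,Z_0^\delta,\dots,Z_n^\delta\}.
\end{equation}
The second one is $U_\delta\leq C\delta^{7/4}|x|^{-\frac n2-\frac34}$, which holds because $\frac n2+\frac34\leq n-2$ for $n\geq6$. Integrating it, we get
\begin{equation}\label{eq:int}
\|U_\delta\|_{L^q(\{|x|<2\rho\})}\leq C\delta^{7/4},\qquad\int_{\rn}\min(|x|^2,|x|)\,U_\delta^2\,dx\leq C\delta^{7/2}.
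\end{equation}

\medskip\noindent We let $W$ be equal to $\chi U_\delta$ on each $\Omega_i$ and to $0$ elsewhere. For $1\leq i\leq k$ and $0\leq j\leq n$, we let $Z_{ij}$ be equal to $\chi Z_j^\delta$ on $\Omega_i$ and to $0$ elsewhere. Then $\|W\|_{\crit}\leq C$ and $|Z_{ij}|\leq CW$. We set
$$H_\delta:=\Big\{\phi\in H:\int_MW^{p-1}Z_{ij}\phi=0\hbox{ for all }i,j\Big\},$$
and $[f]:=\max_{i,j}|\langle f,Z_{ij}\rangle|$ for $f\in H'$. Finally, we let $\cV$ be the space of functions $V$ that vanish outside $\bigcup_i\Omega_i$ and have the form
$$V=\chi(x)(a_i+b_i\cdot x)\quad\hbox{on }\Omega_i,\qquad a_i\in\rr,\ b_i\in\rn,$$
with the norm $|V|_\cV:=\max_i(|a_i|+|b_i|)$. This subspace of $C^\infty(M)$ has dimension $k(n+1)$ and does not depend on $\delta$.

We look for $(\phi,V)\in H_\delta\times\cV$ such that
\begin{equation}\label{eq:goal}
(L+V)(W+\phi)=(W+\phi)_+^p.
\end{equation}
Equivalently,
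\begin{equation}\label{eq:split}
A\phi+VW=-E+N(\phi)-V\phi,
\end{equation}
where $A:=L-pW^{p-1}$, $E:=LW-W^p$ and
$$N(\phi):=(W+\phi)_+^p-W^p-pW^{p-1}\phi.$$

\medskip\noindent{\bf Step 1.} We claim that
\begin{equation}\label{eq:errors}
\|W\|_q+\|E\|_q\leq C\delta^{7/4},\qquad[E]\leq C\delta^{7/2},\qquad[A\phi]\leq C\delta^{7/4}\|\phi\|
\end{equation}
for all $\phi\in H$. Since $\langle A\phi,Z_{ij}\rangle=\int_M\phi\,AZ_{ij}$, all three follow from \eqref{eq:int} once we know that
$$|E|\leq C|x|^2U_\delta\quad\hbox{and}\quad|AZ_{ij}|\leq CU_\delta\quad\hbox{on }\Omega_i.$$
For $|x|\geq\rho$, these bounds follow from \eqref{eq:symbol} and $U_\delta\leq C$. For $|x|<\rho$, since $U_\delta$ is radial, we have
$$E=c_nR_\hg U_\delta-\partial_r\big(\ln\sqrt{\det\hg}\big)\,\partial_rU_\delta,\qquad AZ_{ij}=(\Delta_\hg-\Delta+c_nR_\hg)Z_j^\delta,$$
where $\partial_r$ is the radial derivative. By \eqref{eq:cnc}, we have $R_\hg=O(|x|^2)$, $\partial_r\ln\sqrt{\det\hg}=O(|x|^4)$ and $|(\Delta_\hg-\Delta)f|\leq C(|x|^2|\nabla^2f|+|x||\nabla f|)$. We conclude with \eqref{eq:symbol}.

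\medskip\noindent{\bf Step 2.} The potential acts on all the degenerate directions: we claim that
\begin{equation}\label{eq:moments}
\delta^3|V|_\cV\leq C[VW]\quad\hbox{for all }V\in\cV.
\end{equation}
We have $\int_{\rn}U_\delta^2\,dx=m\delta^2$, where $m:=\int_{\rn}U_1^2\,dx$. Using parity, and differentiating in $\delta$ or integrating by parts, we get
$$\int_{\rn}(a_i+b_i\cdot x)\,U_\delta Z_j^\delta\,dx=\begin{cases}m\delta^2a_i&\hbox{if }j=0,\\ \frac12m\delta^3(b_i)_j&\hbox{if }1\leq j\leq n.\end{cases}$$
The number $\langle VW,Z_{ij}\rangle$ is the same integral with the extra factor $\chi^3\sqrt{\det\hg}$, which is $1+O(\min(|x|^2,1))$. By \eqref{eq:symbol} and \eqref{eq:int}, the two integrals differ by at most $C\delta^{7/2}|V|_\cV$. Since $\delta^{7/2}=o(\delta^3)$, this proves \eqref{eq:moments}.

\medskip\noindent{\bf Step 3.} We claim that
\begin{equation}\label{eq:linear}
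\|\phi\|\leq C\|A\phi\|_*\quad\hbox{for all }\phi\in H_\delta.
\end{equation}
Otherwise, along a sequence $\delta\to0$, there are $\phi_\delta\in H_\delta$ with $\|\phi_\delta\|=1$ and $\|A\phi_\delta\|_*\to0$. Fix $i$ and set $\psi_\delta(y):=\delta^{\frac{n-2}{2}}\phi_\delta(\delta y)$ in the coordinates of $\Omega_i$. The norms $\|\nabla\psi_\delta\|_2$ and $\|\psi_\delta\|_{\crit}$ on $\{|y|<2\rho/\delta\}$ are bounded. Hence a subsequence converges, weakly in $H^2_{1,loc}(\rn)$ and strongly in $L^2_{loc}(\rn)$, to some $\psi\in L^{\crit}(\rn)$ with $\nabla\psi\in L^2(\rn)$. For $\zeta\in C_c^\infty(\rn)$, the functions $\delta^{-\frac{n-2}{2}}\zeta(x/\delta)$ are bounded in $H$. Testing $A\phi_\delta$ against them gives $\Delta\psi=pU_1^{p-1}\psi$. Moreover,
\begin{gather*}
0=\int_{\Omega_i}W^{p-1}Z_{ij}\phi_\delta\to\int_{\rn}U_1^{p-1}Z_j^1\psi\,dy,\\
\int_{\Omega_i}W^{p-1}\phi_\delta^2\to\int_{\rn}U_1^{p-1}\psi^2\,dy.
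\end{gather*}
Indeed, on $\{|x|<K\delta\}$ we use the convergence in $L^2_{loc}$. By H\"older's inequality, the rest of $\Omega_i$ contributes at most $C\|U_1\|_{L^{\crit}(\{|y|>K\})}^{p-1}$, which tends to $0$ as $K\to\infty$. By nondegeneracy, $\psi$ is a combination of the $Z_j^1$, so the first limit forces $\psi=0$. The second limit, used for each $i$, then yields the contradiction
$$1=\langle A\phi_\delta,\phi_\delta\rangle+p\int_MW^{p-1}\phi_\delta^2\to0.$$

\medskip\noindent{\bf Step 4.} We equip $X:=H_\delta\times\cV$ and $Y:=H'$ with the complete norms
$$\|(\phi,V)\|_X:=\|\phi\|+\delta^{3/2}|V|_\cV,\qquad\|f\|_Y:=\|f\|_*+\delta^{-3/2}[f].$$
We claim that $T(\phi,V):=A\phi+VW$ is an isomorphism from $X$ to $Y$, with $\|T^{-1}\|\leq C$. If $f=T(\phi,V)$, then \eqref{eq:linear}, \eqref{eq:moments} and \eqref{eq:errors} give
$$\|\phi\|\leq C\|f\|_*+C\delta^{7/4}|V|_\cV,\qquad\delta^3|V|_\cV\leq C[f]+C\delta^{7/4}\|\phi\|.$$
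We multiply the second inequality by $\delta^{-3/2}$ and add it to the first:
$$\|(\phi,V)\|_X\leq C\|f\|_Y+C\delta^{1/4}\|(\phi,V)\|_X.$$
The last term is absorbed, which gives the bound and the injectivity of $T$. The operator $A:H\to H'$ is a compact perturbation of the isomorphism $L$. Thus $T$, viewed on $H\times\cV$, is Fredholm of index $k(n+1)$. Since $X$ has codimension at most $k(n+1)$ in $H\times\cV$, the restriction of $T$ to $X$ has nonnegative index. Being injective, it is onto.

\medskip\noindent{\bf Step 5.} We solve \eqref{eq:split} in the closed ball $\mathcal B\subset X$ of center $0$ and radius $\delta^{5/3}$. Since $0<p-1\leq1$, for all $w\geq0$ and $t\in\rr$ we have
$$\big|(w+t)_+^{p-1}-w^{p-1}\big|\leq|t|^{p-1},\qquad w\,\big|(w+t)_+^{p-1}-w^{p-1}\big|\leq w^{p-1}|t|.$$
Let $(\phi_1,V_1),(\phi_2,V_2)\in\mathcal B$ and $\Phi:=|\phi_1|+|\phi_2|$. The mean value theorem gives
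\begin{align*}
|N(\phi_1)-N(\phi_2)|&\leq p\,\Phi^{p-1}|\phi_1-\phi_2|,\\
W|N(\phi_1)-N(\phi_2)|&\leq p\,W^{p-1}\Phi\,|\phi_1-\phi_2|.
\end{align*}
We use the first inequality to bound $\|\cdot\|_q$ and the second one, with $|Z_{ij}|\leq CW$, to bound $[\,\cdot\,]$. Since $\|\Phi\|_{\crit}\leq C\delta^{5/3}$ and $\frac53-\frac32=\frac16$, H\"older's inequality yields
$$\|N(\phi_1)-N(\phi_2)\|_Y\leq C\big(\delta^{5(p-1)/3}+\delta^{1/6}\big)\|\phi_1-\phi_2\|.$$
Next, for every $(\phi,V)\in X$, \eqref{eq:errors} gives
$$\|V\phi\|_Y\leq C\big(1+\delta^{-3/2}\|W\|_q\big)|V|_\cV\|\phi\|\leq C|V|_\cV\|\phi\|.$$
As $|V_1|_\cV\leq\delta^{1/6}$ and $\|\phi_2\|\leq\delta^{5/3}$, it follows that
$$\|V_1\phi_1-V_2\phi_2\|_Y\leq C\delta^{1/6}\|(\phi_1-\phi_2,V_1-V_2)\|_X.$$
Finally, $\|E\|_Y\leq C\delta^{7/4}=o(\delta^{5/3})$ by \eqref{eq:errors}. Therefore, for small $\delta$, the map
$$(\phi,V)\mapsto T^{-1}\big(-E+N(\phi)-V\phi\big)$$
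is $\frac12$-Lipschitz on $\mathcal B$ and sends $0$ into $\frac12\mathcal B$. So it is a contraction of $\mathcal B$ into itself. Its fixed point solves \eqref{eq:goal} and satisfies
$$\|\phi\|\leq\delta^{5/3},\qquad|V|_\cV\leq\delta^{1/6}.$$

\medskip\noindent{\bf Step 6.} We return to the metric $g$. For small $\delta$, the function $v:=W+\phi$ is nonzero and $L+V$ is coercive. Testing \eqref{eq:goal} against the negative part of $v$ gives $v\geq0$. By Trudinger's theorem \cite{trudinger}, a nonnegative weak solution in $H_1^2(M)$ of $\Delta_\hg v+hv=v^p$, with $h$ smooth, is bounded. So $v$ is $C^2$, positive by the strong maximum principle, and then smooth. The conformal law $(\Delta_g+c_nR_g)(\Lambda v)=\Lambda^pLv$ shows that
$$u_\delta:=\Lambda v\quad\hbox{and}\quad h_\delta:=c_nR_g+\Lambda^{p-1}V$$
satisfy $\Delta_gu_\delta+h_\delta u_\delta=u_\delta^p$. Since $\Lambda$ and $\cV$ do not depend on $\delta$, we have $\|h_\delta-c_nR_g\|_{C^r}\leq C_r\delta^{1/6}$ for every $r$.

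As $\Lambda\phi\to0$ in $H$, it remains to compare $\Lambda\chi U_\delta$, extended by $0$ outside $\Omega_i$, with $U_{\delta,\xi_i}$. Let $d:=d_g(\cdot,\xi_i)$. Both functions satisfy $|f|+d|\nabla f|\leq C\delta^{\frac{n-2}{2}}d^{2-n}$ almost everywhere, so their $H_1^2$-norms outside $\{|x|<K\delta\}$ are $O(K^{-\frac{n-2}{2}})$. Since $\Lambda(\xi_i)=1$, the function $d^2$, which is smooth near $\xi_i$, is equal to $|x|^2+O(|x|^3)$. Hence, after the rescaling of Step 3, both functions converge to $U_1$ in $C^1(\{|y|\leq K\})$. Letting $\delta\to0$ and then $K\to\infty$, we see that their difference tends to $0$ in $H_1^2(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to consider $\eps\leq\eps_0$ for some small $\eps_0$, and to take the families constant for $\eps\geq\eps_0$. For each $\eps$, we choose distinct points $\xi_{1,\eps},\dots,\xi_{k,\eps}\in B_\eps(\xi_0)$. We apply Proposition \ref{prop:fixed} to these points, with $\delta=\delta_\eps\leq\eps$ so small that
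\begin{equation}\label{eq:sep}
\delta_\eps\leq\eps\,d_g(\xi_{i,\eps},\xi_{j,\eps})\quad\hbox{for all }i\neq j
\end{equation}
and that the resulting solution $(\he,\ue)$ of \eqref{eq:main} satisfies
\begin{equation}\label{eq:diag}
\|\he-c_nR_g\|_{C^{\lfloor1/\eps\rfloor}}+\Big\|\ue-\sum_{i=1}^kU_{\delta_\eps,\xi_{i,\eps}}\Big\|_{H_1^2}\leq\eps.
\end{equation}
Then $\he\to c_nR_g$ in every $C^r(M)$, and \eqref{eq:peaks} holds with $u_0=0$. From now on we only use \eqref{eq:main}, \eqref{eq:sep} and \eqref{eq:diag}. Norms refer to $g$, and the constants $c,C>0$ do not depend on $\eps$.

\medskip\noindent By \eqref{eq:diag} and Sobolev's inequality, the $L^{\crit}$-norm of $\ue$ on $B_{\delta_\eps}(\xi_{i,\eps})$ is bounded away from $0$. So there are points $y_{i,\eps}$ such that
\begin{equation}\label{eq:height}
d_g(y_{i,\eps},\xi_{i,\eps})\leq\delta_\eps\quad\hbox{and}\quad\ue(y_{i,\eps})\geq c\,\delta_\eps^{-\frac{n-2}{2}}.
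\end{equation}
In particular, $\xi_0$ is a blow-up point. If it is isolated, then \eqref{eq:isolated} at $x=y_{i,\eps}$ gives $d_g(\xi_{i,\eps},\xi_\eps)\leq C\delta_\eps$ for all $i$. When $k\geq2$, this contradicts \eqref{eq:sep}, so $\xi_0$ is not isolated.

\medskip\noindent For any $k\geq1$, we set $w_\eps:=\delta_\eps+\min_id_g(\cdot,\xi_{i,\eps})$, and we claim that
\begin{equation}\label{eq:pointwise}
w_\eps^{\frac{n-2}{2}}\ue\leq C\quad\hbox{in }M
\end{equation}
for small $\eps$. Let $x_\eps$ maximize the left-hand side, and let $s_\eps:=\ue(x_\eps)^{-\frac{2}{n-2}}$. If the claim fails, then $s_\eps/w_\eps(x_\eps)\to0$ along a sequence $\eps\to0$, and so $s_\eps\to0$. Since $w_\eps$ is $1$-Lipschitz, we eventually have $w_\eps\geq\frac12w_\eps(x_\eps)$ on $D_\eps:=B_{s_\eps}(x_\eps)$. Hence the functions
$$y\mapsto s_\eps^{\frac{n-2}{2}}\ue\big(\exp_{x_\eps}(s_\eps y)\big)$$
are bounded by $2^{\frac{n-2}{2}}$ on the unit ball and are equal to $1$ at the origin. By \eqref{eq:main}, they have bounded Laplacians for the rescaled metrics, which converge smoothly to the Euclidean one. By the interior gradient estimate, they exceed $\frac12$ on a ball of fixed radius. Thus $\|\ue\|_{L^{\crit}(D_\eps)}\geq c$. On the other hand, $U_{\delta_\eps,\xi_{i,\eps}}\leq Cw_\eps^{-\frac{n-2}{2}}$, so \eqref{eq:diag} gives
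$$\|\ue\|_{L^{\crit}(D_\eps)}\leq C\Big(\frac{s_\eps}{w_\eps(x_\eps)}\Big)^{\frac{n-2}{2}}+C\eps\to0.$$
This contradiction proves \eqref{eq:pointwise}.

\medskip\noindent By \eqref{eq:pointwise}, there is no blow-up point other than $\xi_0$. Finally, let $k=1$ and let $\xi_\eps$ be a maximum point of $\ue$. From \eqref{eq:height} and \eqref{eq:pointwise} we get $d_g(\xi_\eps,\xi_{1,\eps})\leq C\delta_\eps$. Hence $\xi_\eps\to\xi_0$ and $d_g(\cdot,\xi_\eps)\leq Cw_\eps$ in $M$. Then \eqref{eq:pointwise} implies \eqref{eq:isolated}, and $\xi_0$ is isolated.
\end{proof}

\end{document}
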